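# Sharp variance bounds for linear extensions and a quantitative Kahn–Saks theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aires and Kahn proved that if some element of a finite poset is incomparable to many others, then the position of some element in a random linear extension has large variance. We determine the optimal rate: the largest standard deviation is at least a constant times the cube root of the range, and the exponent 1/3 cannot be improved. We also prove the sharp form of their inequality relating variance, width and balance. Finally, we show that every poset of width $w\ge3$ has a pair whose two orders each have probability $1/2\pm O(\log\log w/\log w)$. This gives a rate, and a short new proof, for the Kahn–Saks conjecture, recently proved by Aires.

## 1. Introduction

Let $P$ be a poset with $n\ge2$ elements, and let $f:P\to[n]$ be a uniformly random linear extension. Write $x\prec y$ for the event $f(x)<f(y)$. Let $h(x)$ and $\sigma(x)$ be the mean and standard deviation of $f(x)$, and let $\pi(x)$ be the number of elements incomparable to $x$. Put
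$$\delta_{xy}=\min\{\mathbb P(x\prec y),\mathbb P(y\prec x)\},\qquad \delta_x=\max_{y\ne x}\delta_{xy}.$$
The maxima of $\sigma(x),\pi(x),\delta_x$ over $x$ are denoted $\sigma(P),\pi(P),\delta(P)$. We call $\pi(P)$ the *range*. The width $w(P)$ is at most $\pi(P)+1$. Throughout, $c,C$ denote positive absolute constants whose values may change.

### Previous results

The main theorem of Aires and Kahn [AK2, Theorem 1.3] says that $\pi(P)\to\infty$ implies $\sigma(P)\to\infty$. No rate is stated. They also prove that $\delta_x\to1/2$ when $\sigma(x)\to\infty$ and the width $w$ is bounded [AK2, Theorem 1.5]. Their argument gives
$$\tfrac12-\delta_x=O\big(\sigma(x)^{-1/w^2}\big),$$
and $O(1/\sigma(x))$ in the special case $w=2$.

Kahn and Saks [KS] conjectured that $w(P)\to\infty$ implies $\delta(P)\to1/2$. After partial results in [Ko, AK1], Aires [A] proved this, using Haqi's ideal inequality [H] and a Ramsey-type selection theorem going back to Komlós [Ko]. By [AK2, Theorem 1.7], the hypothesis can be weakened to $\pi(P)\to\infty$. These theorems are also stated without a rate. A simpler proof of the weaker bound $1/e-o(1)$ for large width appears in [A]; see also [ACPP].

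### New results

**Theorem 1.** *Every finite poset satisfies*
$$\sigma(P)\ge c\,\pi(P)^{1/3}.$$
*This is best possible up to the constant: for each integer $k\ge2$ there is a poset of width two with $\pi(P)\ge k^3$ and $\sigma(P)\le Ck$.*

**Theorem 2.** *For every $x\in P$,*
$$\big(\tfrac12-\delta_x\big)\,\sigma(x)\le C\,w(P)\qquad\text{and}\qquad \big(\tfrac12-\delta_x\big)\sum_{y\ne x}\delta_{xy}\le C\,w(P).$$

This replaces the exponent $1/w^2$ by $1$, and it is sharp for every width $w\ge2$. To see this, add an isolated point $x$ to an ordinal sum of an even number of antichains of size $w-1$. Then $f(x)$ is uniform on $[n]$, and $\frac12-\delta_x=(w-1)/(2n)$.

**Theorem 3.** *If $\pi(P)\ge3$, then*
$$\delta(P)\ \ge\ \frac12-C\min\left\{\frac{w(P)}{\pi(P)^{1/3}},\ \frac{\log\log\pi(P)}{\log\pi(P)}\right\}.$$
*In particular, every poset of width $w\ge3$ has $\delta(P)\ge\frac12-C\frac{\log\log w}{\log w}$.*

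We do not know whether the rates in Theorem 3 are optimal.

The lower bound in Theorem 1 uses only adjacent transpositions and Chebyshev's inequality. The other proofs use classical facts about log-concavity, listed in Section 3. We do not use the main results of [A], [AK2] or [H].

## 2. The lower bound in Theorem 1

We may assume that $P$ is not a chain. Write $\sigma=\sigma(P)$.

First, $\sigma\ge1/2$. Deleting a least element changes no variance, so for this claim we may assume that $P$ has at least two minimal elements. One of them, $y$, has $\mathbb P(f(y)=1)\le1/2$. Moving $y$ to the front shows that $\mathbb P(f(y)=t)\le1/2$ for all $t$. Hence $\operatorname{Var}f(y)\ge1/4$.

By Chebyshev's inequality, $|f(y)-h(y)|\le2\sigma$ with probability at least $3/4$. So each $y$ has a position $t_y$ with
$$|t_y-h(y)|\le2\sigma,\qquad \mathbb P(f(y)=t_y)\ge\frac1{8\sigma}.\tag{1}$$
Since $f$ is injective, the same estimate gives
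$$|\{y:h(y)\in[r,r+\sigma]\}|\le\tfrac43(5\sigma+1)\le10\sigma\qquad(r\in\mathbb R).\tag{2}$$

Fix a filter (up-set) $U$. Let $\omega_t$ be the indicator of $f^{-1}(t)\in U$, and put
$$u_t=\mathbb E\omega_t,\qquad N_t=\omega_1+\dots+\omega_t,\qquad M_t=|\{y\in U:h(y)\le t\}|.$$
By (2) and Chebyshev's inequality,
$$\mathbb E|N_t-M_t|\le\sum_y\mathbb P\big(|f(y)-h(y)|\ge|t-h(y)|\big)\le20\sigma\Big(1+\sum_{j\ge1}j^{-2}\Big)\le60\sigma.\tag{3}$$
Consequently, for every event $\mathcal A$,
$$|\operatorname{Cov}(1_{\mathcal A},N_t)|\le120\sigma.\tag{4}$$

If $(\omega_t,\omega_{t+1})=(1,0)$, the elements in positions $t,t+1$ are incomparable. Swapping them maps this set of extensions injectively into the set where $(\omega_t,\omega_{t+1})=(0,1)$. Let $\mathcal B_t$ be the part of the latter set outside the image. Then
$$u_{t+1}-u_t=\mathbb P(\mathcal B_t)\ge0.$$
The next lemma shows that a concentrated element of $U$ forces $u$ to increase nearby.

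**Lemma 4.** *If $y\in U$ and $s,L$ are integers with $1\le L\le s\le n-L$, then*
$$(1-u_{s+L})\,\mathbb P(f(y)=s)\le u_{s+L}-u_{s-L+1}+720\sigma/L.$$

*Proof.* Let $\mathcal A=\{f(y)\le s\}$ and $\rho=\mathbb P(f(y)=s,\ \omega_{s+1}=0)$. The swap above changes $1_{\mathcal A}$ only when it moves $y$ from position $s$ to $s+1$. Therefore
$$\mathbb E[1_{\mathcal A}(\omega_{t+1}-\omega_t)]=\mathbb P(\mathcal A\cap\mathcal B_t)-\rho1_{t=s},$$
and so
$$\operatorname{Cov}(1_{\mathcal A},\omega_{t+1}-\omega_t)\le u_{t+1}-u_t-\rho1_{t=s}.$$
Sum over $i\le t<j$, and average over $s-L<i\le s<j\le s+L$. By (4),
$$\rho\le u_{s+L}-u_{s-L+1}-\frac{\operatorname{Cov}(1_{\mathcal A},N_{s+L}-2N_s+N_{s-L})}L\le u_{s+L}-u_{s-L+1}+\frac{480\sigma}L.$$

Swaps at $t>s$ preserve the event $f(y)=s$. Hence $\mathbb P(f(y)=s,\ \omega_j=0)$ is nonincreasing in $j>s$. Averaging over $s<j\le s+L$ and using (4),
$$\rho\ge\mathbb E\Big[1_{f(y)=s}\Big(1-\frac{N_{s+L}-N_s}L\Big)\Big]\ge(1-u_{s+L})\,\mathbb P(f(y)=s)-\frac{240\sigma}L.\qquad\square$$

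Take $L=\lceil32\cdot720\,\sigma^2\rceil$, and consider the interval
$$I=\{t:1/(8\sigma)\le u_t\le1/2\}.$$
Suppose $r,r+5L\in I$. Then $\mathbb E(N_{r+3L}-N_{r+2L})\ge L/(8\sigma)>120\sigma$. By (3), some $y\in U$ has $r+2L<h(y)\le r+3L$. Thus $r+L\le t_y\le r+4L$. Lemma 4 with $s=t_y$, together with (1), gives
$$u_{r+5L}-u_r\ge\frac1{16\sigma}-\frac1{32\sigma}=\frac1{32\sigma}.$$
It follows that $|I|\le5L(16\sigma+1)\le C\sigma^3$. Applying this to the filter $P\setminus U$ of the dual poset gives the same bound for $I'=\{t:1/(8\sigma)\le1-u_t\le1/2\}$.

Now let $x,z$ be incomparable, and take $U=\{y:y\ge x\}$. By (1) and the monotonicity of $u$, every $t$ with $t_x\le t\le t_z$ lies in $I\cup I'$. Hence $t_z-t_x\le C\sigma^3$. By symmetry and (1), $|h(z)-h(x)|\le C\sigma^3$. This holds for every $z$ incomparable to $x$, so (2) gives $\pi(x)\le C\sigma^3$. $\square$

## 3. Geometric tools

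### Standard facts

We use Prékopa's theorem that marginals of log-concave functions are log-concave, and the following facts. See [BGVV, Chapter 2] and [LV, Section 5] for background. Fact (L2) is also [AK1, Lemma 4.4], and (L4) is due to Ball [B].

* **(L1)** If $W$ has a log-concave density on $\mathbb R$, then $\mathbb P(|W|>s\,\mathbb E|W|)\le C\exp(-cs)$. Hence $(\mathbb EW^2)^{1/2}\le C\,\mathbb E|W|$, and any $m$ such variables satisfy $\mathbb E\max_i|W_i|\le C\log(2m)\max_i\mathbb E|W_i|$.
* **(L2)** Such a $W$ also satisfies $\mathbb P(|W|\le s\,\mathbb E|W|)\le Cs$.
* **(L3)** A log-concave density $g$ on $\mathbb R^2$ with mean zero and identity covariance satisfies $g(z)\le C\exp(-c|z|)$.
* **(L4)** If $g$ is a positive log-concave density on $\mathbb R^2$, there is a convex body $K\ni0$ with $\operatorname{area}(K\cap\Gamma)=\int_\Gamma g$ for every cone $\Gamma$ with apex $0$.

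Stanley [S] proved that the sequence $\mathbb P(f(x)=t)$ is log-concave. This implies $\sigma(x)\le C/\max_t\mathbb P(f(x)=t)$; see [AK2, Section 2]. By Markov's inequality, therefore,
$$\sigma(x)\le C\big(1+\mathbb E|f(x)-r|\big)\qquad(r\in\mathbb R).\tag{5}$$

### A flow on the Hasse diagram

Form $\hat P$ by adding a least element $\hat0$ and a greatest element $\hat1$. Set $f(\hat0)=0$ and $f(\hat1)=n+1$. Let $E$ be the set of cover pairs $e=(a,b)$, $a<b$, of $\hat P$, which we call edges. Identify $\mathbb R^{n+1}$ with $\{\xi\in\mathbb R^{\hat P}:\xi_{\hat0}=0\}$, and put
$$G_e(\xi)=\xi_b-\xi_a,\qquad\mathcal K=\{\xi:G_e(\xi)\ge0\text{ for all }e\in E\}.$$

Take a sequence of independent mean-one exponential variables, independent of $f$. Let $X_y$ be the sum of the first $f(y)$ of them. Then $X_y<X_z$ exactly when $y\prec z$, and
$$d(y,z):=\mathbb E|X_y-X_z|=\mathbb E|f(y)-f(z)|$$
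is a metric on $\hat P$. The law of $X$ is the restriction to $\mathcal K$ of a measure $\nu$ on $\mathbb R^{n+1}$ whose density is a constant multiple of $\exp(-\xi_{\hat1})$. In particular, $X$ has a log-concave density.

For $t\in\mathbb R^E$ define
$$V(t)=\nu\{\xi:G_e(\xi)\ge t_e\text{ for all }e\}.$$
This function is nonincreasing, and translation gives $V(G(\phi))=\exp(-\phi_{\hat1})$ for all $\phi\in\mathbb R^{n+1}$. Taking $\phi$ to be multiples of a fixed linear extension shows that $0<V<\infty$ everywhere. By Prékopa's theorem, $-\log V$ is convex. Let $p$ be a subgradient at $0$, so that
$$V(t)\le\exp(-\langle p,t\rangle)\qquad(t\in\mathbb R^E).\tag{6}$$
This is a form of Minkowski's first inequality.

Monotonicity gives $p\ge0$. Taking $t=\pm G(\phi)$ gives $\langle p,G(\phi)\rangle=\phi_{\hat1}$ for all $\phi$. Thus $p$ is a unit flow from $\hat0$ to $\hat1$, and
$$\sum_{e\in E}p_e\,\mathbb EG_e(X)=n+1.\tag{7}$$
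For nonempty $F\subseteq E$, write $p(F)=\sum_{e\in F}p_e$. Taking $t=s1_F$ in (6) and integrating over $s\ge0$ gives
$$p(F)\;\mathbb E\min_{e\in F}G_e(X)\le1.\tag{8}$$

The next lemma is a nonlinear variant of the subspace concentration inequality of Henk and Linke [HL].

**Lemma 5.** *Let $T:\mathbb R^{n+1}\to\mathbb R^k$ be linear and onto. Let $\tau:\mathbb R^k\to[0,\infty)^E$ be continuous, with $\tau_e(T\xi)\le G_e(\xi)$ for all $e\in E$ and $\xi\in\mathcal K$. Then $\mathbb E\langle p,\tau(TX)\rangle\le k$.*

*Proof.* For $t\ge0$, restrict $\nu$ to $\{G\ge t\}$ and push it forward by $T$. Let $\psi(y,t)$ be the resulting density, defined by integration over the fibres of $T$. It is jointly log-concave, and $\int\psi(y,t)\,dy=V(t)$. The density of $Y=TX$ is $g=\psi(\cdot,0)$, and the hypothesis gives $\psi(y,\tau(y))=g(y)$. So, for $0<\lambda<1$,
$$\psi\big(\lambda y+(1-\lambda)y',\lambda\tau(y)\big)\ge g(y)^\lambda g(y')^{1-\lambda}.$$
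Integrate over $y'$. By (6) and Jensen's inequality,
$$(1-\lambda)^{-k}\exp(-\lambda\langle p,\tau(y)\rangle)\ge g(y)^\lambda\,\mathbb E\big[g(Y)^{-\lambda}\big]\ge g(y)^\lambda\exp(-\lambda\,\mathbb E\log g(Y)).$$
The last expectation is finite because $g$ is log-concave. Take logarithms and average over $y$ with density $g$. This gives $\lambda\,\mathbb E\langle p,\tau(Y)\rangle\le-k\log(1-\lambda)$. Divide by $\lambda$ and let $\lambda\to0$. $\square$

In particular, for every $F\subseteq E$,
$$\sum_{e\in F}p_e\,\mathbb EG_e(X)\le\operatorname{rank}\{G_e:e\in F\}.\tag{9}$$

## 4. Sharpness in Theorem 1

The example is suggested by the cube-root fluctuations of Brownian motion above a curved barrier [FS]. Haqi [H] uses width-two posets with curved barriers for a different purpose.

Fix $k\ge2$. The Hasse diagram of $\hat P$ has two internally disjoint paths from $\hat0$ to $\hat1$. The first passes through $a_0,\dots,a_k$ and the second through $b_0,\dots,b_k$, where $a_0=b_0=\hat0$ and $a_k=b_k=\hat1$. The segments from $a_{j-1}$ to $a_j$ and from $b_{j-1}$ to $b_j$ have, respectively,
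$$m_j=2k^2-jk\qquad\text{and}\qquad m_j'=k^2+jk$$
edges. The only other edges are $(a_j,b_j)$ for $1\le j<k$.

The poset $P$ has width two. The lowest element of its second chain is incomparable to the whole first chain, so $\pi(P)\ge\sum_jm_j-1\ge k^3$.

**The marked pairs are close.** The flow $p$ has constant values $\alpha_j$ and $1-\alpha_j$ on the two $j$th segments. Put $S_j=h(a_j)-h(a_{j-1})$ and $S'_j=h(b_j)-h(b_{j-1})$. Then
$$m_j-1\le\alpha_jS_j\le m_j,\qquad m'_j-1\le(1-\alpha_j)S'_j\le m'_j.\tag{10}$$
The upper bounds are (9). For the lower bounds, the edges outside a segment of length $m$ do not involve its $m-1$ interior coordinates. They therefore have rank at most $n+1-(m-1)$, and we subtract (9) for these edges from (7).

Let $g_j=h(b_j)-h(a_j)=d(a_j,b_j)$, so that $g_0=g_k=0$. Choose $1\le j<k$ maximizing $g_j$. Then $S'_j\ge S_j$ and $S'_{j+1}\le S_{j+1}$. By (10),
$$\alpha_j\ge\frac{m_j-1}{3k^2-1},\qquad\alpha_{j+1}\le\frac{m_{j+1}}{3k^2-1}.$$
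The flow on $(a_j,b_j)$ is thus $\alpha_j-\alpha_{j+1}\ge(k-1)/(3k^2-1)\ge1/(6k)$. By (8), $\max_jg_j\le6k$.

For every $j$ we now have $|S_j-S'_j|\le6k$, and (10) gives $\min(S_j,S'_j)\le3k^2$. Hence $S_j,S'_j\le6k^2$.

**Every element is concentrated.** Condition on all the $X_{a_j}$ and $X_{b_j}$. The interior coordinates of each segment are then order statistics of independent uniform points between its endpoints. Let $y$ be $i$ edges along the $j$th segment of the first path, and put $\lambda=i/m_j$. Its relative position between the endpoints has mean $\lambda$ and standard deviation at most $m_j^{-1/2}\le1/k$. Thus
$$\mathbb E\big|X_y-(1-\lambda)X_{a_{j-1}}-\lambda X_{a_j}\big|\le S_j/k\le6k.$$
The same holds on the second path.

Given $y\in P$, choose an interior vertex $z$ of the opposite segment whose fraction $\lambda$ differs from that of $y$ by at most $k^{-2}$. The triangle inequality gives $d(y,z)\le18k+6$. If $y$ and $z$ are the $r$th and $r'$th elements of their chains in $P$, then $r+r'$ always lies between $f(y)$ and $f(z)$. So $\mathbb E|f(y)-r-r'|\le18k+6$, and (5) gives $\sigma(y)\le Ck$. This completes the proof of Theorem 1. $\square$

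## 5. Proof of Theorem 2

Write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$.

**Lemma 6.** *Let $\varepsilon>0$, and let $(Z,Z')$ have a log-concave density with $\mathbb P(Z>0)\ge\frac12+\varepsilon$ and $\mathbb P(Z'<0)\ge\frac12+\varepsilon$. Then*
$$\mathbb EZ^-\le\frac C\varepsilon\,\mathbb E(Z-Z')^+.$$

*Proof.* Let $W=Z-Z'$, let $\rho=(\mathbb EW^2)^{1/2}$, and let $s$ be the standard deviation of $Z$. The median $\mu$ of $Z$ is nonnegative, so $\mathbb EZ^-\le\mathbb E|Z-\mu|\le s$.

Express $(Z,W)$ as an affine image of a vector $\zeta$ with mean zero and identity covariance, with $Z=\mathbb EZ+s\zeta_1$. Then $|W|\le\rho(1+|\zeta|)$. The part of the annulus $j-1\le|\zeta|<j$ on which $|Z|\le|W|$ has area at most $4j(j+1)\rho/s$. By (L3) and (L1),
$$2\varepsilon\le\mathbb P(Z'<0<Z)\le\mathbb P(|Z|\le|W|)\le C\rho/s\le C\,\mathbb E|W|/s.$$

It remains to show $\mathbb E|W|\le C\,\mathbb EW^+$. By (L2), it suffices to prove $\eta:=\mathbb P(W\ge0)\ge1/10$. Bounds of this type, and the use of (L4) to prove them, are due to Kahn and Yu [KY]. We give a short argument that uses only $\mathbb P(Z>0)>\frac12>\mathbb P(Z'>0)$.

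By adding a small independent Gaussian and passing to the limit, we may assume that the density is positive. By (L4), we may then assume that $(Z,Z')$ is uniform on a convex body $K\ni0$ of area one. Regard $W=z-z'$ as a function on the plane, and let $Q=\{z'<0<z\}$.

The hypothesis gives $\mathbb P(Q)>\mathbb P(-Q)$. So some line $\ell$ through $0$ satisfies $K\cap\ell=[-\theta v,v]$ with $v\in Q$ and $0\le\theta\le1$. The quadrants $\{z,z'>0\}$ and $\{z,z'<0\}$ lie on opposite sides of $\ell$. Each has probability at least $\frac12-\mathbb P(Q)\ge\frac12-\eta$.

Let $m=\max_KW$. The convex set $K\cap\{W<-m\}$ misses $\ell$, so it lies on one side of $\ell$. Thus $\mathbb P(W\ge-m)\ge\frac12-\eta$. The homothety of ratio $1/2$ centred at a maximizer of $W$ maps $K\cap\{W\ge-m\}$ into $K\cap\{W\ge0\}$. Hence $4\eta\ge\frac12-\eta$. $\square$

Fix $x\in P$ and $\varepsilon>0$ with $\delta_x\le\frac12-\varepsilon$. Partition $\hat P\setminus\{x\}$ into the ideal (down-set) and the filter
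$$D=\{y:\mathbb P(y\prec x)\ge\tfrac12+\varepsilon\},\qquad U=\{y:\mathbb P(x\prec y)\ge\tfrac12+\varepsilon\}.$$
Let $N=|\{y\in U:y\prec x\}|$ and $N'=|\{y\in D:x\prec y\}|$. Passing to the dual poset if necessary, assume $\mathbb EN\ge\mathbb EN'$. Since $f(x)=|D|+N-N'$, the definitions and (5) give
$$\sum_{y\ne x}\delta_{xy}\le2\,\mathbb EN,\qquad\sigma(x)\le C(1+\mathbb EN).\tag{11}$$
Put $Z_y=X_y-X_x$, and let $\partial$ be the set of edges from $D$ to $U$.

**Lemma 7.** *Partition $\partial$ into nonempty classes $F_1,\dots,F_k$, and let $R_i=\max_{(a,b)\in F_i}Z_b^-$. Then*
$$\mathbb EN\le3\sum_{i=1}^k\big(1+p(F_i)\,\mathbb ER_i\big).$$

*Proof.* Define $\Phi:\mathcal K\to\mathbb R^{n+1}$ by
$$\Phi(\xi)_y=\xi_y-(\xi_x-\xi_y)^+\quad(y\in U),\qquad\Phi(\xi)_y=\xi_y\quad(y\notin U).$$
This doubles the distance from $x$ of each element of $U$ that precedes $x$. The map is injective and piecewise linear, fixes $\xi_x$ and $\xi_{\hat1}$, and has Jacobian $2^N$. Hence $\nu(\Phi(\mathcal A))=\mathbb E[2^N1_{X\in\mathcal A}]$ for Borel sets $\mathcal A\subseteq\mathcal K$.

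We have $G_e(\Phi(\xi))\ge0$ for $e\notin\partial$. Indeed, the same increasing function is applied to both ends of an edge inside $U$, and all other edges outside $\partial$ are unchanged. For $e\in F_i$ we have $G_e(\Phi(\xi))\ge-R_i$.

Take any $q_i>p(F_i)$, and let $J_i=\lfloor q_iR_i\rfloor+1$. For positive integers $j_1,\dots,j_k$, apply (6) with $t_e=-j_i/q_i$ on $F_i$ and $t_e=0$ off $\partial$. This gives
$$\mathbb E[2^N1_{J=j}]\le V(t)\le\exp\Big(\sum_ij_i\Big).$$
Multiplying by $\exp(-2\sum_ij_i)$ and summing over $j$, we obtain
$$\mathbb E\Big[2^N\exp\Big(-2\sum_iJ_i\Big)\Big]\le\Big(\sum_{r\ge1}\exp(-r)\Big)^k\le1.$$
By Jensen's inequality, $(\log2)\,\mathbb EN\le2\sum_i(1+q_i\mathbb ER_i)$. Let $q_i\downarrow p(F_i)$. $\square$

*Proof of Theorem 2.* We may assume $\varepsilon=\frac12-\delta_x>0$. Let $A$ be the set of maximal elements of $D$, and $B$ the set of minimal elements of $U$. Both have size at most $w=w(P)$. For each $e=(a,b)\in\partial$, choose $a(e)\in A$ and $b(e)\in B$ with $a\le a(e)$ and $b(e)\le b$.

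Partition $\partial$ according to $b(e)$. Since $Z_b^-\le Z_{b(e)}^-$, Lemmas 7 and 6 give
$$\mathbb EN\le3w+3\sum_{e\in\partial}p_e\,\mathbb EZ_{b(e)}^-\le3w+\frac C\varepsilon\sum_{e\in\partial}p_e\,\mathbb E\big(X_{b(e)}-X_{a(e)}\big)^+.$$
On $\mathcal K$ we have $(\xi_{b(e)}-\xi_{a(e)})^+\le G_e(\xi)$. The left sides together depend on at most $2w$ coordinates. By Lemma 5, with $\tau_e=0$ off $\partial$, the last sum is at most $2w$. Thus $\mathbb EN\le Cw/\varepsilon$, and (11) finishes the proof. $\square$

## 6. Proof of Theorem 3

The bound $Cw(P)/\pi(P)^{1/3}$ follows at once from Theorems 1 and 2. For the other bound, we replace the antichains $A$ and $B$ by nets in the metric $d$.

Aires [A] observed, using Komlós's theorem, that the absence of balanced pairs bounds the covering numbers of a comparable metric. Lemma 9 is a quantitative version of this observation. Its proof replaces Ramsey theory by a positivity argument in the style of Delsarte's linear programming bound. Below, $\pi$ without an argument is the usual constant.

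**Lemma 8.** *Let $M$ be a $k\times k$ positive semidefinite Hermitian matrix with all diagonal entries equal to $L$. If $|\operatorname{Im}M_{yz}|\ge1$ for all $y\ne z$, then $k\le\exp(\pi L)$.*

*Proof.* For $0\le\theta\le\pi$, the matrix
$$\pi\operatorname{Re}M+i\theta\operatorname{Im}M=\tfrac{\pi+\theta}2M+\tfrac{\pi-\theta}2\overline M$$
is positive semidefinite. By the Schur product theorem, so are its entrywise powers, and each therefore has nonnegative entry sum. Expanding the entrywise exponential and taking real parts gives
$$\sum_{y,z}\exp(\pi\operatorname{Re}M_{yz})\cos(\theta\operatorname{Im}M_{yz})\ge k^2.$$
Multiply by $\sin\theta$ and integrate over $[0,\pi]$. We have
$$\int_0^\pi\sin\theta\,\cos(\theta u)\,d\theta=\frac{1+\cos\pi u}{1-u^2},$$
with value $0$ at $u=\pm1$. This equals $2$ at $u=0$ and is nonpositive for $|u|\ge1$. Hence $2k\exp(\pi L)\ge2k^2$. $\square$

**Lemma 9.** *Suppose $\delta(P)\le\frac12-\varepsilon$ with $\varepsilon>0$. Let $r>0$, $K\ge1$ and $S\subseteq\hat P$ satisfy $r\le d(y,z)\le Kr$ for all distinct $y,z\in S$. Then $|S|\le(2K/\varepsilon)^{C/\varepsilon}$.*

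*Proof.* Let $\eta=c\varepsilon$ with $c$ small, and put $\alpha=\eta^2r$ and $\beta=Kr/\eta$. Define
$$\kappa(u)=\int_0^\infty\exp(iu\theta)\,\frac{\exp(-\alpha\theta)-\exp(-\beta\theta)}\theta\,d\theta.$$
This is the Fourier transform of a nonnegative integrable function. So the matrix
$$M_{yz}=\varepsilon^{-1}\,\mathbb E\kappa(X_y-X_z)\qquad(y,z\in S)$$
is Hermitian and positive semidefinite. Standard integrals give
$$\kappa(0)=\log(K/\eta^3),\qquad\operatorname{Im}\kappa(u)=\arctan(u/\alpha)-\arctan(u/\beta).$$
In particular,
$$\Big|\operatorname{Im}\kappa(u)-\frac\pi2\operatorname{sgn}u\Big|\le\min\Big\{\frac\pi2,\ \frac\alpha{|u|}+\frac{|u|}\beta\Big\}.$$

Let $W=X_y-X_z$ for distinct $y,z\in S$. By (L2), $\mathbb P(|W|\le\eta r)\le C\eta$. Therefore
$$\mathbb E\Big|\operatorname{Im}\kappa(W)-\frac\pi2\operatorname{sgn}W\Big|\le C\eta+\eta+\eta\le\varepsilon.$$
The hypothesis gives $|\mathbb E\operatorname{sgn}W|\ge2\varepsilon$, which also holds trivially for pairs involving $\hat0$ or $\hat1$. Thus $|\operatorname{Im}M_{yz}|\ge\pi-1>1$. Apply Lemma 8 with $L=\varepsilon^{-1}\log(K/\eta^3)$. $\square$

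*Proof of the logarithmic bound.* Put $m=\pi(P)$, $\Lambda=\log m$ and $\varepsilon=\frac12-\delta(P)$. We may assume that $m$ is large and that $\varepsilon\ge1/\Lambda$. By Theorem 1, choose $x$ with $\sigma(x)\ge cm^{1/3}$. We use the notation of Section 5 for this $x$ and $\varepsilon$.

**Step 1: locating the edges of $\partial$.** Let $e=(a,b)\in\partial$. Since $b$ covers $a$, every element between them in an extension is incomparable to one of them. So $1\le d(a,b)\le2m+1$.

Lemma 6, applied to $(Z_b,Z_a)$ and to $(-Z_a,-Z_b)$, bounds both $\mathbb EZ_b^-$ and $\mathbb EZ_a^+$ by $C\Lambda\,d(a,b)$. Also, $|Z_a|$ and $|Z_b|$ are at most $Z_a^++Z_b^-+G_e(X)$. Hence
$$d(x,a),\ d(x,b)\le C\Lambda\,d(a,b).\tag{12}$$

Split $\partial$ into at most $C\Lambda$ nonempty sets
$$\partial_\ell=\{(a,b)\in\partial:\ell\le d(a,b)<2\ell\},\qquad\ell\in\{1,2,4,\dots\}.$$
Fix one such $\ell$, and let $\Omega$ be the set of endpoints of edges in $\partial_\ell$. By (12), every $y\in\Omega$ has $d(x,y)\le\rho:=C\Lambda\ell$. So each satisfies $|f(y)-f(x)|\le2\rho$ with probability at least $1/2$. At most $4\rho$ elements other than $x$ can do so in one extension. Thus $|\Omega|\le8\rho$, and $\log(2|\Omega|)\le C\Lambda$.

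**Step 2: a small net.** Let $r=c_0\ell/\Lambda$, where $c_0$ is a small absolute constant. Take a maximal set $S\subseteq\Omega$ with pairwise distances at least $r$. Lemma 9, with $K=2\rho/r=O(\Lambda^2)$, gives
$$|S|\le\Lambda^{C/\varepsilon}.$$
For each $y\in\Omega$ choose $\bar y\in S$ with $d(y,\bar y)<r$, and put $\Delta=\max_{y\in\Omega}|X_y-X_{\bar y}|$. By (L1), if $c_0$ is small enough,
$$\mathbb E\Delta\le C\log(2|\Omega|)\,r\le\ell/8.$$

**Step 3: applying Lemma 7.** Partition $\partial_\ell$ into at most $|S|^2$ classes according to the pair $(\bar a,\bar b)$. Let $F$ be a class, and fix $e_0=(a_0,b_0)\in F$. Every $e=(a,b)\in F$ satisfies
$$G_e(X)\ge G_{e_0}(X)-4\Delta,\qquad Z_b^-\le|Z_{b_0}|+2\Delta.$$
The first inequality gives $\mathbb E\min_{e\in F}G_e(X)\ge\ell/2$, so $p(F)\le2/\ell$ by (8). The second, with (12), gives $\mathbb E\max_{(a,b)\in F}Z_b^-\le C\Lambda\ell$. Each class therefore contributes at most $C\Lambda$ to the sum in Lemma 7.

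Summing over all classes and all $\ell$, and using (11), we obtain
$$cm^{1/3}\le\sigma(x)\le C\Lambda^2\cdot\Lambda^{C/\varepsilon}.$$
Taking logarithms gives $\Lambda\le C\varepsilon^{-1}\log\Lambda$. That is, $\varepsilon\le C\log\log m/\log m$.

The statement about width follows because $\pi(P)\ge w(P)-1$ and $\log\log t/\log t$ is decreasing for large $t$. $\square$
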